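\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof for Maximum Weight Stable Set in ($P_7$, bull)-free graphs and ($S_{1,2,3}$, bull)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maffray and Pastor proved that a maximum weight stable set can be found in polynomial time in ($P_7$, bull)-free graphs and in ($S_{1,2,3}$, bull)-free graphs. We give a short elementary proof of both theorems, with the same time bounds. It uses no perfect graph theory and no analysis of induced cycles. The algorithm rests on modular decomposition and minimum cuts.
\end{abstract}

\section{Introduction}

A set of vertices of a graph is \emph{stable} if it spans no edge. Given a graph $G$ and weights $w:V(G)\to\mathbb{N}$, the \emph{Maximum Weight Stable Set problem} (MWSS) asks for a stable set whose total weight is as large as possible.

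A graph is \emph{$F$-free} if it has no induced copy of $F$, and \emph{$(F,F')$-free} if it is both $F$-free and $F'$-free. We write $P_k$ for the $k$-vertex path, and $S_{i,j,k}$ for the tree made of three paths with $i$, $j$ and $k$ edges (the \emph{legs}) that share one end (the \emph{center}). The \emph{bull} is a $P_4$ together with a fifth vertex whose neighbors are the two middle vertices of the path. Here is some of what is known when one graph $F$ is excluded.
\begin{itemize}\itemsep0pt
\item Alekseev \cite{A} showed that MWSS is NP-hard on $F$-free graphs unless each component of $F$ is a path or some $S_{i,j,k}$.
\item There are polynomial algorithms for $F=S_{1,1,2}$ \cite{LM}, for $F=P_5$ \cite{LVV} and for $F=P_6$ \cite{GKPP}.
\item All cases not covered by Alekseev's theorem can be solved in quasi-polynomial time \cite{GL,GLMPPR}.
\end{itemize}
For $F=P_7$ and $F=S_{1,2,3}$, the known polynomial algorithms need a second restriction. Brandst\"adt and Mosca treated ($P_7$, triangle)-free graphs \cite{BM} and ($S_{1,2,4}$, triangle)-free graphs \cite{BM2}. Chudnovsky, Czy\.zewska, Kluk, Pilipczuk and Rz\k{a}\.zewski \cite{CCKPR} treated $P_7$-free graphs of bounded clique number, and Chudnovsky and Rz\k{a}\.zewski \cite{CR} treated $(S_{t,t,t},K_{s,s})$-free graphs. Bull-free graphs may contain arbitrarily large cliques and induced bicliques. For them Maffray and Pastor proved the next two theorems, which we reprove here. The input graph has $n$ vertices, and arithmetic on weights has unit cost.

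\begin{theorem}[\cite{MP}]\label{thm:P7}
There is an $O(n^9)$ algorithm for MWSS on ($P_7$, bull)-free graphs.
\end{theorem}

\begin{theorem}[\cite{MP}]\label{thm:S}
There is an $O(n^8)$ algorithm for MWSS on ($S_{1,2,3}$, bull)-free graphs.
\end{theorem}

The proof in \cite{MP}, the only one we know of, follows the method of \cite{BM}. It sorts the induced $5$-cycles into types, shows by a long case analysis that branching destroys them, and then applies the Strong Perfect Graph Theorem and an algorithm for bull-free perfect graphs. We look instead at an optimal stable set $S$ and at a vertex $d\notin S$ with fewest neighbors in $S$. These neighbors are determined by $d$ and at most four vertices of $S$, so they can be guessed. What is left of the graph then has no neighbor on some edge, and there one more guess reduces the problem to a bipartite graph.

Section~\ref{sec:str} contains the tools common to both classes. Section~\ref{sec:P7} describes the algorithm and proves Theorem~\ref{thm:P7}. Section~\ref{sec:S} checks that the same algorithm gives Theorem~\ref{thm:S}.

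\medskip

For $X\subseteq V(G)$, let $G[X]$ be the subgraph induced by $X$, let $\alpha_w(X)$ be the largest weight of a stable subset of $X$, and let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Put $N(v)=N(\{v\})$ and $N_X(v)=N(v)\cap X$. We often identify an induced subgraph with its vertex set. A vertex outside $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} to $X$ if it has no neighbor in $X$, and \emph{mixed} on $X$ otherwise. A set is anticomplete to $X$ if each of its vertices is; in particular the two sets are disjoint. A graph is \emph{anticonnected} if its complement is connected, and its \emph{anticomponents} are the vertex sets of the components of its complement. A vertex that is mixed on a connected set is mixed on one of its edges, and a vertex that is mixed on an anticonnected set is mixed on one of its non-adjacent pairs.

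A set is \emph{homogeneous} if no vertex is mixed on it, and $G$ is \emph{prime} if every homogeneous set other than $V(G)$ has at most one vertex. A prime graph on three or more vertices is connected and anticonnected. If $W$ is homogeneous in $G$, then so is every homogeneous set of $G[W]$. A graph is \emph{split} if its vertices can be partitioned into a clique and a stable set.

We denote by $(v_1,v_2,v_3,v_4;\,v_5)$ an induced bull with path $v_1$-$v_2$-$v_3$-$v_4$ and fifth vertex $v_5$. An induced $S_{1,2,3}$ is written $(v;\,x_1;\,y_1y_2;\,z_1z_2z_3)$, with the center first and each leg read outwards.

\medskip

Several ideas below come from earlier work. The closest is \cite{CCKPR}. There too one takes a vertex with a minimal neighborhood in the solution, orders other vertices by their neighbors inside and outside that neighborhood, and obtains a $P_7$ from a pair that is incomparable in both orders. Pairs of orders were used before in \cite{GKPP}. The algorithm of \cite{CCKPR} also ends in bipartite graphs, but it goes through potential maximal cliques and a recursion on the clique number; we need neither. The passage to prime graphs and the partition into sets $H$ and $Z$ are as in \cite{MP}. Lemma~\ref{lem:split} is in the spirit of the results of \cite{CS,C,MP} on subgraphs that have a complete and an anticomplete vertex, and the way we lengthen induced paths goes back to Gy\'arf\'as \cite{G}.

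\section{Structural description}\label{sec:str}

MWSS can be solved in time $O(n^3)$ on bipartite graphs, by one minimum cut computation \cite{K}. The same bound holds for split graphs: they can be recognized and partitioned from their degrees \cite{HS}, and a stable set uses at most one vertex of the clique. We also need the usual reduction to prime graphs.

\begin{theorem}[see \cite{LM,MS}]\label{thm:mod}
MWSS on an $n$-vertex graph $F$ can be solved with $O(n^2)$ work plus a sequence of calls to MWSS on prime induced subgraphs of $F$, with modified weights. The numbers of vertices of these subgraphs add up to at most $2n$.
\end{theorem}

Indeed, a minimal homogeneous set with at least two vertices induces a prime graph. One solves the problem on it, keeps just one of its vertices, gives that vertex the optimal weight, and repeats. The successive sets can be read off the modular decomposition tree, which is computable in linear time \cite{MS}.

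The next observation is standard.

\begin{lemma}\label{lem:hom}
Let $G$ be bull-free, let $W\subseteq V(G)$, and let $c,d$ be distinct vertices outside $W$.
\begin{itemize}\itemsep0pt
\item[(i)] If $cd\in E(G)$ and $c$ is anticomplete to $W$, then each component of $G[N_W(d)]$ is homogeneous in $G[W]$.
\item[(ii)] If $cd\notin E(G)$ and $c$ is complete to $W$, then each anticomponent of $G[W\setminus N(d)]$ is homogeneous in $G[W]$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $z\in W$ is mixed on a component of $G[N_W(d)]$. Then $z$ is not adjacent to $d$, and the component has an edge $uv$ with $z$ adjacent to $u$ and not to $v$. This gives the bull $(c,d,u,z;\,v)$, so (i) holds. The bull is self-complementary, and (ii) is (i) applied to the complement of $G$.
\end{proof}

A \emph{$k$-tail} of a set $K\subseteq V(G)$ is an induced path on $k$ vertices, disjoint from $K$, whose last vertex has a neighbor in $K$ and whose other vertices have none. The last three vertices of a $4$-tail form a $3$-tail.

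\begin{lemma}\label{lem:tail}
In a prime graph $G$, every non-empty set $K$ that is anticomplete to an edge has a $3$-tail.
\end{lemma}
\begin{proof}
Let $D$ be the component of $G\setminus(K\cup N(K))$ that contains the edge. As $G$ is prime, some vertex $d$ is mixed on $D$, and necessarily $d\in N(K)$. Take an edge $p_1p_2$ of $D$ with $d$ adjacent to $p_2$ and not to $p_1$. Then $p_1$-$p_2$-$d$ is a $3$-tail of $K$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ be prime and bull-free, and let $K$ be a prime induced subgraph of $G$ with a $3$-tail $p_1$-$p_2$-$d$. Then $K$ is split or $N_K(d)$ is stable.
\end{lemma}
\begin{proof}
If $d$ is not complete to $K$, then by Lemma~\ref{lem:hom}(i) and the primality of $K$ each component of $G[N_K(d)]$ is a single vertex. So let $d$ be complete to $K$. We may assume that $|K|\ge3$, so $K$ is connected and anticonnected.

Let $R=N(d)\setminus(N(p_1)\cup N(p_2))$, and let $W$ be minimal among the homogeneous sets of $G[R]$ that contain $K$. By minimality, $W$ is connected and anticonnected. As $G$ is prime, some vertex $x$ is mixed on $W$, and $x\notin R\cup\{p_1,p_2,d\}$. Choose adjacent $u,v\in W$ and non-adjacent $u',v'\in W$ such that $x$ is adjacent to $u,u'$ and not to $v,v'$.

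Suppose that $xd\in E(G)$. If $xp_1\in E(G)$, then $(p_1,x,d,v';\,u')$ is a bull. If not, then $xp_2\in E(G)$ because $x\notin R$, and $(p_1,p_2,d,v;\,x)$ is a bull. Hence $xd\notin E(G)$. Now $xp_2\in E(G)$, or else $(p_2,d,u,x;\,v)$ is a bull.

Apply Lemma~\ref{lem:hom}(i) to $p_2,x$ and Lemma~\ref{lem:hom}(ii) to $d,x$. We find that the components of $G[N_W(x)]$ and the anticomponents of $G[W\setminus N(x)]$ are homogeneous in $G[W]$. They are proper subsets of $W$, so by minimality none of them contains $K$. Since $K$ is prime, each has at most one vertex in $K$. Thus $N_K(x)$ is stable and $K\setminus N(x)$ is a clique.
\end{proof}

We will use the following case of a theorem of Sands, Sauer and Woodrow. We include its short proof, which is of Gale--Shapley type (see \cite{F}).

\begin{lemma}[\cite{SSW}]\label{lem:ssw}
Let $\le_1$ and $\le_2$ be partial orders on a finite set $Y$. Then some $Q\subseteq Y$ is an antichain in both orders and contains, for each $y\in Y$, an element $q$ with $q\le_1y$ or $q\le_2y$.
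\end{lemma}
\begin{proof}
We use induction on $|Y|$. The set of $\le_1$-minimal elements will do, unless it contains two elements $u<_2v$. In that case take the set $Q$ given by induction for $Y\setminus\{v\}$. Some $q\in Q$ satisfies $q\le_2u$ or $q\le_1u$, and the latter forces $q=u$. Either way $q\le_2v$, so $Q$ also works for $Y$.
\end{proof}

Let $S$ be a maximal stable set in a graph with at least one edge. A \emph{pivot} of $S$ is a vertex $d\notin S$ that minimizes $|N_S(d)|$. Given a pivot $d$, we put
\[
A=N_S(d),\qquad B=S\setminus A,\qquad Y=\{y\mid y\text{ is mixed on }A\}.
\]
Since $S$ is maximal, $A\neq\emptyset$. We say that $y,y'\in Y$ \emph{cross} if there are $a,a'\in A$ and $b,b'\in B$ such that
\[
a,b\in N(y)\setminus N(y')\qquad\text{and}\qquad a',b'\in N(y')\setminus N(y).
\]
Whenever $y$ and $y'$ cross, the letters $a,a',b,b'$ will denote four such vertices.

\begin{lemma}\label{lem:pivot}
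Let $d$ be a pivot of a maximal stable set $S$ in a bull-free graph.
\begin{itemize}\itemsep0pt
\item[(i)] Every vertex of $Y$ has a neighbor in $B$ and is not adjacent to $d$.
\item[(ii)] If $Y'\subseteq Y$ contains no $k+1$ pairwise crossing vertices, where $k\ge1$, then some $T\subseteq S$ satisfies $|T|\le2k$, $T\cap A\ne\emptyset$ and $Y'\subseteq N(T)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y\in Y$ be adjacent to $a\in A$ and not to $a'\in A$. Since $y\notin S$, we have $|N_S(y)|\ge|A|$, so $y$ has a neighbor $b\in B$. If $y$ were adjacent to $d$, then $(a',d,y,b;\,a)$ would be a bull. This proves (i).

For (ii), if $Y'$ is empty let $T$ consist of one vertex of $A$. Otherwise order $Y'$ by inclusion of the sets $N_A(y)$, and also by inclusion of the sets $N_B(y)$, breaking ties between equal sets by a fixed numbering of $Y'$. Let $Q$ be given by Lemma~\ref{lem:ssw}. Its vertices pairwise cross, so $1\le|Q|\le k$. Form $T$ by choosing a neighbor in $A$ and a neighbor in $B$ for each $q\in Q$. Every $y\in Y'$ satisfies $N_A(q)\subseteq N_A(y)$ or $N_B(q)\subseteq N_B(y)$ for some $q\in Q$, and so has a neighbor in $T$.
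\end{proof}

\section{($P_7$, bull)-free graphs}\label{sec:P7}

The absence of $P_7$ is used only in the following three lemmas. In all of them, $G$ is a prime ($P_7$, bull)-free graph.

\begin{lemma}\label{lem:dom}
Let $d$ be a pivot of a maximal stable set $S$ of $G$, and let $A=N_S(d)$. Then $N(A)\subseteq N(T)$ for some $T\subseteq S$ with $|T|\le4$.
\end{lemma}
\begin{proof}
Let $y,y'\in Y$ cross. By Lemma~\ref{lem:pivot}(i), neither is adjacent to $d$. So $yy'\in E(G)$, or else $b$-$y$-$a$-$d$-$a'$-$y'$-$b'$ is an induced $P_7$. Moreover, a common neighbor $s\in S$ of $y$ and $y'$ would give the bull $(a,y,y',a';\,s)$. Thus crossing vertices are adjacent and have no common neighbor in $S$.

It follows that a vertex $y''$ crossing both $y$ and $y'$ would give the bull $(a,y,y',a';\,y'')$. Hence Lemma~\ref{lem:pivot}(ii) applies with $Y'=Y$ and $k=2$. Every vertex mixed on $A$ has a neighbor in the resulting set $T$. So does every vertex complete to $A$, because $T$ meets $A$.
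\end{proof}

\begin{lemma}\label{lem:three}
Let $K\subseteq V(G)$ have a $3$-tail $p_1$-$p_2$-$d$ such that $H=N_K(d)$ is stable, and let $Z=K\setminus H$. Then every non-empty $A\subseteq H$ contains a vertex $h$ such that $Z\setminus N(A)$ is a union of components of $G[Z\setminus N(h)]$.
\end{lemma}
\begin{proof}
Let $Z'=Z\setminus N(A)$, and let $X$ be the set of vertices of $Z$ that have a neighbor in $A$ and a neighbor in $Z'$. We need a vertex $h\in A$ that is complete to $X$. It exists if the non-empty sets $N_A(y)$, $y\in X$, form a chain under inclusion. So suppose that there are $y,y'\in X$ and $a,a'\in A$ with $ay,a'y'\in E(G)$ and $ay',a'y\notin E(G)$. Let $z,z'\in Z'$ be neighbors of $y,y'$ respectively.

If $yy'\in E(G)$, then we get the bull $(a,y,y',a';\,z)$ when $zy'\in E(G)$, and the induced path $p_1$-$p_2$-$d$-$a'$-$y'$-$y$-$z$ when $zy'\notin E(G)$. So $yy'\notin E(G)$. Then $zy'\notin E(G)$, or else $p_1$-$p_2$-$d$-$a$-$y$-$z$-$y'$ is an induced $P_7$. In particular $z\ne z'$, and by symmetry $z'y\notin E(G)$. Now $p_1$-$p_2$-$d$-$a$-$y$-$z$-$z'$ is an induced $P_7$ if $zz'\in E(G)$, and $z$-$y$-$a$-$d$-$a'$-$y'$-$z'$ is one otherwise.
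\end{proof}

\begin{lemma}\label{lem:four}
A prime induced subgraph $K$ of $G$ that has a $4$-tail is split or bipartite.
\end{lemma}
\begin{proof}
Let $p_1$-$p_2$-$p_3$-$d$ be the tail, and assume that $K$ is not split. By Lemma~\ref{lem:split}, the non-empty set $H=N_K(d)$ is stable. No $h\in H$ is mixed on an edge $yz$ of $K\setminus H$, since if $y$ is its neighbor then $p_1$-$p_2$-$p_3$-$d$-$h$-$y$-$z$ is an induced $P_7$. So the components of $K\setminus H$ are homogeneous in $K$. They are therefore single vertices, and $K$ is bipartite.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:P7}.}
Theorem~\ref{thm:mod} lets us assume that $G$ is prime, and we may take $n\ge3$. The algorithm has three levels, each of which calls the one before.

\medskip

\noindent{\bf (I)} \emph{On a prime induced subgraph $K$ with a $4$-tail, MWSS can be solved in time $O(|K|^3)$.}

This follows from Lemma~\ref{lem:four}.

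\medskip

\noindent{\bf (II)} \emph{On a set $U$ that is anticomplete to an edge of $G$, MWSS can be solved in time $O(n^4)$.}

By Theorem~\ref{thm:mod}, it is enough to handle a prime induced subgraph $K$ of $G[U]$, with arbitrary weights $w$, in time $O(n^2+|K|^4)$. We may assume that $K$ is not split; in particular it is connected. Find a $3$-tail $p_1$-$p_2$-$d$ of $K$ as in Lemma~\ref{lem:tail}, in time $O(n^2)$. By Lemma~\ref{lem:split}, $H=N_K(d)$ is stable. Let $Z=K\setminus H$.

Every non-empty $K'\subseteq Z$ has a $4$-tail. To see this, take a shortest path from $d$ to $K'$ in $G[K\cup\{d\}]$. It has at least three vertices. Remove its last vertex, put $p_1$-$p_2$ in front, and keep the last four vertices. Hence (I) and Theorem~\ref{thm:mod} solve MWSS on any $C\subseteq Z$ in time $O(|C|^3)$.

For each $h\in H$, build a weighted bipartite graph $\Gamma_h$. One side is $H$, with the weights $w$. The other side has a vertex of weight $\alpha_w(C)$ for each component $C$ of $G[Z\setminus N(h)]$, adjacent to those vertices of $H$ that have a neighbor in $C$. A stable set of $\Gamma_h$ yields a stable set of $K$ of the same weight: replace each chosen component by an optimal stable subset of it. Solve MWSS on $Z$ and on every $\Gamma_h$, and return the best result. This takes time $O(|K|^4)$.

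To see that the result is optimal, let $S$ be a stable set of $K$ and let $A=S\cap H$. If $A$ is empty, then $w(S)\le\alpha_w(Z)$. Otherwise take $h$ from Lemma~\ref{lem:three}. The set $A$ and the components that make up $Z\setminus N(A)$ form a stable set of $\Gamma_h$, and its weight is $w(A)+\alpha_w(Z\setminus N(A))\ge w(S)$.

\medskip

\noindent{\bf (III)} \emph{On $G$, MWSS can be solved in time $O(n^9)$.}

For each vertex $d$ and each set $T$ of at most four vertices, let
\[
A^*=\{v\in N(d)\mid v\text{ is an isolated vertex of }G\setminus N(T)\}.
\]
This set is stable. If it is not empty, put $U=V(G)\setminus(N(A^*)\cup N(d))$. Then $U$ is anticomplete to $A^*\cup\{d\}$, and hence to an edge. Use (II) to find an optimal stable subset of $U$, and add $A^*$ to it. Return the heaviest of the stable sets so obtained. There are $O(n^5)$ pairs $(d,T)$, so the total time is $O(n^9)$.

Since weights are non-negative, some optimal stable set $S$ is maximal. Let $d$ be a pivot of $S$, and let $A$ and $T$ be as in Lemma~\ref{lem:dom}. We claim that $A^*=A$ for this pair $(d,T)$. As $T\subseteq S$, the graph $G\setminus N(T)$ contains all of $S$. Each of its isolated vertices thus has no neighbor in $S$, and belongs to $S$ by maximality. So $A^*\subseteq A$. Conversely, the vertices of $A$ are isolated in $G\setminus N(T)$ because $N(A)\subseteq N(T)$. This proves the claim. Finally $S\setminus A\subseteq U$, so the set found for $(d,T)$ has weight at least $w(S)$. \hfill$\Box$

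\section{($S_{1,2,3}$, bull)-free graphs}\label{sec:S}

\noindent{\bf Proof of Theorem~\ref{thm:S}.}
By Theorem~\ref{thm:mod}, we need only consider a prime ($S_{1,2,3}$, bull)-free graph $G$. We show that the three lemmas of Section~\ref{sec:P7} remain true for $G$, keeping the notation of each.
\begin{equation}\label{eq:dom}
\text{The conclusion of Lemma~\ref{lem:dom} holds, with $|T|\le3$.}
\end{equation}
Proof: Fix $c\in A$, and let $Y'=Y\setminus N(c)$. Suppose that $y,y'\in Y'$ cross. Then $c\notin\{a,a'\}$, and by Lemma~\ref{lem:pivot}(i) neither $y$ nor $y'$ is adjacent to $d$. So $G$ has an induced $S_{1,2,3}$, namely $(y;\,b;\,y'b';\,a\,d\,c)$ if $yy'\in E(G)$, and $(d;\,c;\,a'y';\,a\,y\,b)$ otherwise. Hence Lemma~\ref{lem:pivot}(ii) applies to $Y'$ with $k=1$. Since $N(A)\subseteq Y'\cup N(c)$, adding $c$ to the resulting set proves (\ref{eq:dom}).
\begin{equation}\label{eq:three}
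\text{The conclusion of Lemma~\ref{lem:three} holds.}
\end{equation}
Proof: Let $y\in X$ have neighbors $a\in A$ and $z\in Z'$. If $y$ had a non-neighbor $a'\in A$, then $(d;\,a';\,p_2p_1;\,a\,y\,z)$ would be an induced $S_{1,2,3}$. So every vertex of $A$ is complete to $X$, and any of them can serve as $h$.
\begin{equation}\label{eq:four}
\text{The conclusion of Lemma~\ref{lem:four} holds.}
\end{equation}
Proof: Let $p_1$-$p_2$-$p_3$-$d$ be the tail, and assume that $K$ is not split. Then $K$ is connected and, by Lemma~\ref{lem:split}, $d$ is not complete to $K$. Let $L_i$ be the set of vertices at distance $i$ from $d$ in $G[K\cup\{d\}]$. If no $L_i$ has two vertices, then $K$ is a path and we are done. Otherwise take the least $i$ with $|L_i|\ge2$. The tail followed by $L_1,\ldots,L_{i-1}$ is an induced path. Let $q_1$-$q_2$-$q_3$-$q_4$ be its last four vertices, so that $q_4$ is complete to $L_i$. As $K$ is prime and $L_i\ne K$, some $y\in K$ is mixed on $L_i$, and necessarily $y\in L_{i+1}$. Let $u$ be a neighbor and $v$ a non-neighbor of $y$ in $L_i$. If $uv\in E(G)$, then $(q_3,q_4,u,y;\,v)$ is a bull. If not, then $(q_4;\,v;\,u\,y;\,q_3q_2q_1)$ is an induced $S_{1,2,3}$. This contradiction proves (\ref{eq:four}).

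\medskip

The algorithm of Section~\ref{sec:P7} is therefore correct on $G$. By (\ref{eq:dom}), level (III) need only try sets $T$ of at most three vertices. It makes $O(n^4)$ calls to level (II), for a total time of $O(n^8)$. \hfill$\Box$

\section{Concluding remarks}

The tree $S_{1,3,3}$ contains both $P_7$ and $S_{1,2,3}$, and Lemma~\ref{lem:dom} extends to ($S_{1,3,3}$, bull)-free graphs with $|T|\le5$. Indeed, fix $c\in A$. Two non-adjacent crossing vertices of $Y\setminus N(c)$ would give an $S_{1,3,3}$, formed by $c$ and the path $b$-$y$-$a$-$d$-$a'$-$y'$-$b'$. The rest of the proof applies to $Y\setminus N(c)$, and one adds $c$ to $T$. So in this larger class, too, MWSS reduces to sets that are anticomplete to an edge of a prime graph. We do not know how to replace Lemmas~\ref{lem:three} and~\ref{lem:four} there.

\end{document}
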